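\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\breve\sigma}
\newcommand{\om}{\omega}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Monopole bundles over matrix algebras]
{Monopole bundles over matrix algebras: a short proof of Rieffel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
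\subjclass[2020]{Primary 46L87; Secondary 58B34, 81R30}
\keywords{quantum Gromov-Hausdorff distance, bridge, projective module,
sphere, matrix algebra, Berezin symbol}

\begin{document}

\begin{abstract}
Physicists approximate the 2-sphere by matrix algebras, and its monopole
bundles by projective modules over those algebras. Rieffel made this
precise by showing that the natural bridges from the sphere to the matrix
algebras single out these modules up to isomorphism. We give a short
self-contained proof of his theorem, for every length function and every
charge. One trace computation replaces the calculations with ladder
operators. The convergence to $0$ of the lengths of the bridges, which the
original proof quotes from earlier papers, is derived from a formula
expressing the Berezin transform as an average of rotations. The resulting
bounds are explicit, and those for the bridges are the same at all matrix
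levels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In high-energy physics the 2-sphere is often replaced by the algebras of
operators on the irreducible representations of $SU(2)$. Rieffel
\cite{Rsph, Rleib} proved that these matrix algebras converge to the
sphere as quantum metric spaces, and in \cite{Rmat} he expressed this
convergence by means of Latr\'emoli\`ere's bridges \cite{Lat}. Projective
modules over the matrix algebras had been proposed in \cite{GKP, Haw} as
counterparts of the monopole bundles. Building on his treatment of
ordinary metric spaces \cite{Rgh}, Rieffel justified this proposal in
theorem 12.1 of \cite{Rvb}, the main theorem of that paper.

\begin{thm}[Informal version of Theorem \ref{main}]
Fix an integer $k$. For large $n$, the projection $p_k$ of the monopole
bundle of charge $k$ is close, across the natural bridge, to the
projection $p^n_k$ of the proposed module over the $n$-th matrix algebra.
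Every projection that is close to $p_k$ in the same sense is homotopic to
$p^n_k$, and so determines an isomorphic module.
\end{thm}

The only earlier proof that we know is the one in \cite{Rvb}. We describe
its main parts, and what takes their place here.

First, the lengths of the matricial bridges must go to $0$. This is quoted
there from theorem 6.10 of \cite{Rmat}, which treats all coadjoint orbits
and rests in turn on \cite{Rsph, Rleib}. We prove it for the sphere in
Section \ref{seclength}. The point is that both compositions of the two
Berezin maps \cite{Ber} are averages of the group action, with density
proportional to $(\tr y)^{2n}$. This follows from the binomial theorem,
and no decomposition into isotypic components is needed.

Second, $p_k$ and $p^n_k$ must be nearly intertwined by the pivot of the
bridge. Sections 10 and 11 of \cite{Rvb}, with an appendix, show this by
computing weight vectors and their norms, separately for the two signs of
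$k$. We use the Hilbert--Schmidt norm instead of the operator norm. It is
determined, for both signs, by a ratio of dimensions (Proposition
\ref{core}).

Third, the Lipschitz seminorms of the $p^n_k$ must be bounded. We keep the
symmetry observation from section 8 of \cite{Rvb}, and replace the
smoothing argument that follows it by an elementary inequality for length
functions. Finally, uniqueness is obtained in \cite{Rvb} from a theory of
strongly Leibniz seminorms and holomorphic functional calculus. The main
theorem needs only the short estimate with states that underlies the key
lemma in section 4 of \cite{Rvb} and goes back to \cite{Lat, Rgh}. We give
that estimate directly.

Some further credits are due. The use of the Berezin maps to bound reach
and height is the method of \cite{Rmat}. Aschieri, Ruba and Solovej
\cite{ASR} give explicit formulas for both compositions of these maps, and
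use them for estimates in terms of the Casimir operator, so we claim no
novelty for the identity in Key Lemma \ref{key}. They also obtain, by a
ladder-operator recursion, bounds for Clebsch--Gordan coefficients that
are closely related to Proposition \ref{core}. Estimating an error by
Schur's lemma and a ratio of dimensions is an idea familiar from the
quantum de Finetti theorem \cite{CKMR}.

None of the results just mentioned is assumed below. We use only the basic
representation theory of $SU(2)$, elementary C*-algebra theory, and
Kadison's inequality \cite{Kad}: if $\Phi$ is a unital positive linear map
between unital C*-algebras and $g=g^*$, then $\Phi(g)^2\le\Phi(g^2)$.

One sentence in the statement of theorem 12.1 of \cite{Rvb} omits a factor
that is present in its proof, and is false without that factor. We prove
the theorem with the factor restored. The details are given after Theorem
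\ref{main}.

\section{The algebras, the bridges and the projections}
\label{secset}

The definitions in this section are those of \cite{Rvb}. Let $G=SU(2)$,
with Haar probability measure $dx$. We write
\[
x=\begin{pmatrix} z&-\bar w\\ w&\bar z\end{pmatrix},
\qquad z=z(x),\quad w=w(x),
\]
and let $H$ be the subgroup of the matrices
$s_t=\mathrm{diag}(e^{it},e^{-it})$. All identity matrices are denoted by
$I$, and $\tr$ is the unnormalized trace.

Fix a continuous length function $\ell$ on $G$. Thus $\ell$ is
non-negative, vanishes exactly at $I$, is invariant under inversion and
conjugation, and satisfies $\ell(xy)\le\ell(x)+\ell(y)$.

\begin{lem}
\label{lemc}
There is a constant $c>0$ such that $\|y-I\|\le c\,\ell(y)$ for all
$y\in G$.
\end{lem}

\begin{proof}
Let $m>0$ be the minimum of $\ell$ on the compact set $\{x:\tr x\le0\}$.
Let $y\ne I$ have eigenvalues $e^{\pm it}$ with $0<t\le\pi$, and set
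$j=\lfloor\pi/t\rfloor$. Then $\pi/2\le jt\le\pi$, so that
$m\le\ell(y^j)\le(\pi/t)\ell(y)$. Hence
$\|y-I\|\le t\le(\pi/m)\ell(y)$.
\end{proof}

We fix such a $c$. Let $\cH^n$ be the space of symmetric tensors in
$(\bC^2)^{\otimes n}$, with the irreducible representation
$U^n_x=x^{\otimes n}$. A vector has weight $j$ if each $s_t$ multiplies it
by $e^{ijt}$. The weights of $\cH^n$ are $n,n-2,\dots,-n$, each of
multiplicity one. Let $P$ be the projection on the highest weight vector
$(1,0)^{\otimes n}$, and set $P_x=U^n_xPU^{n*}_x$. Then
\begin{equation}
\label{coherent}
\tr(P_xP)=\|P_xP\|^2=|z(x)|^{2n},
\qquad (n+1)\int_G P_x\,dx=I,
\end{equation}
the last equation by Schur's lemma.

Let $\cA=C(G/H)$, and for $n\ge1$ let $\cB^n=\cL(\cH^n)$. Functions on
$G/H$ are viewed as functions on $G$. For $d\ge1$ the group acts on
$M_d(\cA)=C(G/H,M_d)$ and on $M_d(\cB^n)=M_d\otimes\cB^n$ by
\[
(\lambda_yf)(x)=f(y^{-1}x),\qquad
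\alpha_y(T)=(I\otimes U^n_y)T(I\otimes U^n_y)^*.
\]
The corresponding seminorms, with the value $+\infty$ allowed, are
\[
L(f)=\sup_{y\ne I}\frac{\|\lambda_yf-f\|}{\ell(y)},\qquad
L(T)=\sup_{y\ne I}\frac{\|\alpha_y(T)-T\|}{\ell(y)}.
\]
Let $\cL^1_\cA$ and $\cL^1_\cB$ be the sets of self-adjoint elements with
$L\le1$ in $M_d(\cA)$ and $M_d(\cB^n)$. The distance $\rho(\nu,\nu')$
between two states of either algebra is the supremum of $|\nu-\nu'|$ on
the corresponding set.

Both algebras are unital subalgebras of $\cD=C(G/H,M_d\otimes\cB^n)$, with
$f$ identified with $f\otimes I$ and $T$ with a constant function. The
\emph{bridge} $\Pi^n_d$ consists of $\cD$ together with its \emph{pivot},
the projection $\om\in\cD$ given by $\om(x)=I\otimes P_x$. Let $S_1(\om)$
be the set of states $\phi$ of $\cD$ with $\phi(\om)=1$.

\begin{defn}
The \emph{reach} $r^n_d$ of $\Pi^n_d$ is the Hausdorff distance in $\cD$
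between $\cL^1_\cA\,\om$ and $\om\,\cL^1_\cB$. The \emph{height} $h^n_d$
is the supremum, over all states $\nu$ of either $M_d(\cA)$ or
$M_d(\cB^n)$, of the $\rho$-distance from $\nu$ to the set of restrictions
of elements of $S_1(\om)$ to that algebra. The \emph{length} is
$l^n_d=\max\{r^n_d,h^n_d\}$. For self-adjoint $f\in M_d(\cA)$ and
$T\in M_d(\cB^n)$ set
\[
L^n_d(f,T)=\max\{L(f),\ L(T),\ (l^n_d)^{-1}\|f\om-\om T\|\}.
\]
\end{defn}

We will see in Proposition \ref{length} that $0<l^n_d<\infty$. For
$d=|k|+1$ the seminorm $L^n_d$ is the one called $L^n_k$ in theorem 12.1
of \cite{Rvb}.

\begin{notation}
\label{proj}
Given $k\in\bZ$, set $d=|k|+1$, identify $\bC^d$ with $\cH^{|k|}$, and
write $V=U^{|k|}$. Let $Q\in M_d$ be the rank-one projection on the
vectors of weight $k$. Define $p_k\in M_d(\cA)$ by
\[
p_k(x)=V_xQV_x^*.
\]
When $n+k\ge0$, as we always assume, $\cH^{|k|}\otimes\cH^n$ contains
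exactly one copy of $\cH^{n+k}$, by the Clebsch--Gordan rule. Let
$p^n_k\in M_d(\cB^n)$ be the projection onto it.
\end{notation}

The projection $p_k$ represents the monopole module
\[
\Xi_k=\{\xi\in C(G):\xi(xs_t)=e^{-ikt}\xi(x)\text{ for all }x,t\}.
\]
Indeed, if $\eta$ is a unit vector in the range of $Q$, then sending $\xi$
to the function $x\mapsto\xi(x)V_x\eta$ identifies $\Xi_k$ with
$p_kC(G/H,\bC^d)$. The projection $p^n_k$ represents the right
$\cB^n$-module $\Omega^n_k=\cL(\cH^n,\cH^{n+k})$, which is its range in
the free module $\cL(\cH^n,\bC^d\otimes\cH^n)$.

\section{The Berezin maps and the lengths of the bridges}
\label{seclength}

In this section $d$ is arbitrary. Define $\s:\cD\to M_d(\cA)$ and
$\bs:M_d(\cA)\to M_d(\cB^n)$ by
\[
\s(F)(x)=(\mathrm{id}\otimes\tr)(F(x)\om(x)),\qquad
\bs(f)=(n+1)\int_G f(x)\otimes P_x\,dx .
\]
Since $P_x$ has rank one, $\om(x)F(x)\om(x)=\s(F)(x)\otimes P_x$. From
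this and \eqref{coherent} we see that both maps are unital and positive,
hence contractive. Also $\s(\om)=I$, and $\s(f)=f$ for $f\in M_d(\cA)$. As
maps between $M_d(\cA)$ and $M_d(\cB^n)$ they intertwine $\lambda$ and
$\alpha$, so they do not increase $L$.

Define a positive measure on $G$, invariant under conjugation and
inversion, by
\[
d\mu_n(y)=(n+1)\binom{2n}{n}^{-1}(\tr y)^{2n}\,dy .
\]

\begin{keylemma}
\label{key}
The measure $\mu_n$ has mass $1$, and for $f\in M_d(\cA)$ and
$T\in M_d(\cB^n)$ we have
\[
\s\bs(f)=\int_G\lambda_yf\,d\mu_n(y),\qquad
\bs\s(T)=\int_G\alpha_y(T)\,d\mu_n(y).
\]
\end{keylemma}

\begin{proof}
With $z=z(y)$ we have $\tr(ys_t)=ze^{it}+\bar ze^{-it}$. By the binomial
theorem, the mean over $t$ of its $2n$-th power is
$\binom{2n}{n}|z|^{2n}$. Since $f(ys_t)=f(y)$, this and \eqref{coherent}
give
\[
\s\bs(f)(I)=(n+1)\int_G f(y)|z(y)|^{2n}\,dy
=\int_G f\,d\mu_n=\int_G f(y^{-1})\,d\mu_n(y).
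\]
So the first formula holds at the point $I$, for every $f$. Both of its
sides commute with translation of $f$, the right side because $\mu_n$ is
invariant under conjugation. Hence it holds at every point. Taking $f$
constant shows that $\mu_n$ has mass $1$.

The first formula, for $f=\s(T)$, says that the two sides of the second
have the same image under $\s$. It remains to recall why $\s$ is injective
on $M_d(\cB^n)$. Working entry by entry, we may take $d=1$. If $\s(T)=0$,
then $\langle Tv^{\otimes n},v^{\otimes n}\rangle=0$ for all unit vectors
$v\in\bC^2$, and so for all $v$. The coefficients of this polynomial in
$v$ and $\bar v$ are non-zero multiples of the matrix entries of $T$ in a
basis of weight vectors. Thus $T=0$.
\end{proof}

The element $-I$ acts trivially on both algebras, so
$\|\lambda_yf-f\|\le\ell_0(y)$ and $\|\alpha_y(T)-T\|\le\ell_0(y)$ for
$f\in\cL^1_\cA$ and $T\in\cL^1_\cB$, where
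$\ell_0(y)=\min\{\ell(y),\ell(-y)\}$. Set
\[
\e_n=\Big(\int_G\ell_0^2\,d\mu_n\Big)^{1/2}.
\]
Since $\binom{2n}{n}\ge4^n/(2n+1)$, the density of $\mu_n$ is at most
$(n+1)(2n+1)(\frac12\tr y)^{2n}$. This goes to $0$ uniformly outside any
neighborhood of $\{I,-I\}$. As $\ell_0$ is continuous and vanishes at
$\pm I$, it follows that
\begin{equation}
\label{eps}
\e_n\to0\quad\text{as } n\to\infty .
\end{equation}

\begin{prop}
\label{length}
For all $n$ and $d$ we have
\[
h^n_d\le\e_n\qquad\text{and}\qquad
\frac{1}{4c\sqrt{n+1}}\le l^n_d\le2\e_n .
\]
\end{prop}

\begin{proof}
By the Key Lemma,
\begin{equation}
\label{near}
\|T-\bs\s(T)\|\le\int_G\ell_0\,d\mu_n\le\e_n
\qquad\text{for }T\in\cL^1_\cB .
\end{equation}
A state $\nu$ of $M_d(\cA)$ is the restriction of $\nu\circ\s\in
S_1(\om)$. A state $\nu$ of $M_d(\cB^n)$ is, by \eqref{near}, within
$\e_n$ of the restriction of $\nu\circ\bs\circ\s\in S_1(\om)$. Thus
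$h^n_d\le\e_n$.

We turn to the reach. Let $f\in\cL^1_\cA$, so that $\bs(f)\in\cL^1_\cB$.
Fix $x$, and let $g=f-f(x)\in M_d(\cA)$. The value of $f\om-\om\bs(f)$ at
$x$ is $-\om(x)\bs(g)$. By Kadison's inequality and the Key Lemma,
\begin{align*}
\|\om(x)\bs(g)\|^2&=\|\om(x)\bs(g)^2\om(x)\|\le\|\s\bs(g^2)(x)\|\\
&\le\int_G\|f(y^{-1}x)-f(x)\|^2\,d\mu_n(y)\le\e_n^2 .
\end{align*}
Thus $\|f\om-\om\bs(f)\|\le\e_n$. Given $T\in\cL^1_\cB$, apply this to
$f=\s(T)\in\cL^1_\cA$ and use \eqref{near} to get
$\|f\om-\om T\|\le2\e_n$. Hence $r^n_d\le2\e_n$, and so $l^n_d\le2\e_n$.

For the lower bound take $f(x)=c^{-1}|w(x)|I$, which is in $\cL^1_\cA$ by
Lemma \ref{lemc}. Let $T\in\cL^1_\cB$, and set $\delta=\|f\om-\om T\|$.
Since $f(I)=0$, we have $\|T\om(I)\|=\|\om(I)T\|\le\delta$. So for every
$x$,
\[
c^{-1}|w|\,|z|^n=\|f(x)\om(x)\om(I)\|
\le\delta+\|\om(x)T\om(I)\|\le2\delta .
\]
Choose $x$ with $|w|^2=1/(n+1)$. Then $|z|^n=(1+1/n)^{-n/2}>1/2$, so
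$\delta\ge1/(4c\sqrt{n+1})$. This bounds $r^n_d$, and hence $l^n_d$, from
below.
\end{proof}

\section{The core estimates for the projections}
\label{seccore}

We now use Notation \ref{proj}. Both estimates depend on the fact that
$p^n_k$ commutes with every $V_y\otimes U^n_y$.

\begin{prop}
\label{lip}
Both $L(p_k)$ and $L(p^n_k)$ are at most $2c|k|$.
\end{prop}

\begin{proof}
We have
\[
\lambda_yp_k=V_y^*p_kV_y,\qquad
\alpha_y(p^n_k)=(V_y\otimes I)^*p^n_k(V_y\otimes I).
\]
So $y$ moves each projection by at most $2\|V_y-I\|$. Since $V_y$ is a
restriction of $y^{\otimes|k|}$, we have
$\|V_y-I\|\le|k|\,\|y-I\|\le c|k|\ell(y)$.
\end{proof}

\begin{prop}
\label{core}
We have $\|p_k\om-\om p^n_k\|^2\le|k|/(n+1)$.
\end{prop}

\begin{proof}
Write $p=p^n_k$, $R=Q\otimes P$ and $S=I\otimes P$, so that $R\le S$. The
value of $p_k\om-\om p$ at $x$ is the conjugate of $R-Sp$ by
$V_x\otimes U^n_x$. Therefore
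\begin{equation}
\label{hs}
\|p_k\om-\om p\|^2\le\tr\big((R-Sp)(R-Sp)^*\big)=1-2\tr(Rp)+\tr(Sp).
\end{equation}
The same conjugation shows that $\tr(\om(x)p)=\tr(Sp)$ for all $x$. On
integrating over $x$ and using \eqref{coherent} we obtain
\[
\tr(Sp)=\frac{\tr p}{n+1}=1+\frac{k}{n+1}.
\]
If $k\ge0$, the range of $R$ is the whole space of vectors of weight $n+k$
in $\cH^{|k|}\otimes\cH^n$. This line lies in $\cH^{n+k}$, and so
$\tr(Rp)=1$. If $k<0$, the range of $S-R$ is spanned by vectors of weight
greater than $n+k$. These are orthogonal to $\cH^{n+k}$, and so
$\tr(Rp)=\tr(Sp)$. In both cases the right side of \eqref{hs} equals
$|k|/(n+1)$.
\end{proof}

\section{The main theorem and its proof}
\label{secmain}

\begin{thm}
\label{main}
Let $\ell$ be any continuous length function on $SU(2)$, let $k\in\bZ$,
and set $d=|k|+1$. Then $L^n_d(p_k,p^n_k)\le4c|k|$ for all $n$, and
\begin{equation}
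\label{limit}
(h^n_d+l^n_d)L^n_d(p_k,p^n_k)\le12c|k|\e_n\to0
\quad\text{as }n\to\infty .
\end{equation}
In particular there is an $N_k$ such that for every $n\ge N_k$ the
inequality
\begin{equation}
\label{half}
(h^n_d+l^n_d)L^n_d(p_k,q)<1/2
\end{equation}
holds for $q=p^n_k$. For such $n$, every projection $q\in M_d(\cB^n)$
satisfying \eqref{half} is joined to $p^n_k$ by a continuous path of
projections in $M_d(\cB^n)$, and its module is isomorphic to $\Omega^n_k$.
Thus $\Omega^n_k$ is, up to isomorphism, the one module that $\Pi^n_d$
pairs with $\Xi_k$ by means of \eqref{half}.
\end{thm}

\begin{proof}
Write $h=h^n_d$, $l=l^n_d$ and $p=p^n_k$. Propositions \ref{length} and
\ref{core} give $l^{-1}\|p_k\om-\om p\|\le4c|k|^{1/2}\le4c|k|$. With
Proposition \ref{lip} this shows that $L^n_d(p_k,p)\le4c|k|$. Since
$h+l\le3\e_n$, we obtain \eqref{limit} from \eqref{eps}.

Suppose now that $p$ and $q$ both satisfy \eqref{half}. Set $b=q-p$ and
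$K=L^n_d(p_k,p)+L^n_d(p_k,q)$. By the triangle inequality $L(b)\le K$ and
$\|\om b\|\le lK$. If $\phi\in S_1(\om)$, then $\phi(b)=\phi(\om b)$ by
the Cauchy--Schwarz inequality, and so $|\phi(b)|\le lK$. By the
definition of the height it follows that $|\nu(b)|\le hK+lK$ for every
state $\nu$ of $M_d(\cB^n)$. As $b$ is self-adjoint,
\[
\|q-p\|\le(h+l)K<1 .
\]

The rest is standard. For $0\le t\le1$ the element $(1-t)p+tq$ is at
distance less than $1/2$ from $p$ or from $q$, so $1/2$ is not in its
spectrum. Its spectral projection for $(1/2,\infty)$ therefore depends
continuously on $t$, and this gives a path from $p$ to $q$. Homotopic
projections are unitarily equivalent, so their modules are isomorphic.
\end{proof}

Theorem 12.1 of \cite{Rvb}, as printed, says that $L^n_d(p_k,p^n_k)$
itself goes to $0$. For $k\ne0$ this is impossible, because $p_k$ is not
constant and so $L^n_d(p_k,p^n_k)\ge L(p_k)>0$ for all $n$. What the proof
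in \cite{Rvb} establishes, and uses, is that the product in \eqref{limit}
goes to $0$. With that correction, every assertion of that theorem is
contained in Theorem \ref{main}.

\section{Rates and direct sums}

We end with two by-products. For the length function $\ell(y)=\|y-I\|$ we
can take $c=1$, and $\ell_0(y)^2=2-|\tr y|\le2-\frac12(\tr y)^2$. Because
$\mu_n$ and $\mu_{n+1}$ both have mass $1$, comparing their densities
gives $\int(\tr y)^2\,d\mu_n(y)=2(2n+1)/(n+2)$. Thus
$\e_n^2\le3/(n+2)$, and
\[
\frac1{4\sqrt{n+1}}\le l^n_d\le\frac{2\sqrt3}{\sqrt{n+2}}
\qquad\text{for all }n\text{ and }d .
\]
For this length function and $k\neq0$ one can therefore take
$N_k=1728k^2$.

In section 13 of \cite{Rvb} the treatment of direct sums is limited by
bounds for the reach and height that grow linearly with $d$. The bounds in
Proposition \ref{length} do not involve $d$, so the number of summands
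plays no role.

\begin{cor}
Let $k_1,\dots,k_m$ be integers, and set $\kappa=\max_j|k_j|$ and
$d=\sum_j(|k_j|+1)$. For $n\ge\kappa$, Theorem \ref{main} holds for the
block-diagonal projections $\bigoplus_jp_{k_j}$ and
$\bigoplus_jp^n_{k_j}$ and the corresponding direct sums of modules, with
$\kappa$ in place of $|k|$. The threshold for $n$ depends only on $\kappa$
and $\ell$.
\end{cor}

\begin{proof}
For block-diagonal $f$ and $T$, each of $L(f)$, $L(T)$ and
$\|f\om-\om T\|$ is the maximum of its values on the blocks. So
Propositions \ref{lip} and \ref{core} hold for the direct sums with
$\kappa$ in place of $|k|$, and the proof of Theorem \ref{main} applies
unchanged.
\end{proof}

\end{document}
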